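\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pind}{\Delta_{\mathrm{pin}}}

\title[Infinitesimal rotations and pinned distances]{Infinitesimal rotations and pinned distances in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Murphy, Rudnev and Stevens: if $A\subset\F^2$ is not contained in an isotropic line and is small in terms of the characteristic of $\F$, then some point of $A$ has $\gg|A|^{2/3}$ distinct distances to the points of $A$.

The proof uses no incidence theorem and no algebraic geometry. It bounds the number of points of $A$ on a circle by counting the roots of one determinant in one variable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
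\tableofcontents

\section{Introduction}

Erd\H{o}s \cite{Erdos} asked how few distances $n$ points in the real plane can determine, and proved a lower bound of order $n^{1/2}$. Guth and Katz \cite{GK} obtained the almost optimal order $n/\log n$. The \emph{pinned} problem asks for many distances measured from a single point of the set.

Both questions make sense over any field $\F$. For $a,b\in\F^2$ and a finite non-empty set $A\subset\F^2$, put $d(a,b):=(a_1-b_1)^2+(a_2-b_2)^2$ and
\[
\Delta(A,b):=\{d(a,b)\colon a\in A\},\qquad \pind(A):=\max_{b\in A}|\Delta(A,b)|.
\]
Two obstructions appear. In characteristic $p$, the set $\F_p^2$ has only $p$ distances. Also, $d$ vanishes identically on an \emph{isotropic line}, that is, an affine line whose direction $w$ satisfies $w_1^2+w_2^2=0$.

Bourgain, Katz and Tao \cite{BKT} were the first to pass the exponent $1/2$ over prime fields. Stevens and de Zeeuw \cite{SdZ} reached $8/15$ in general fields, and Lund and Petridis \cite{LP} reached $20/37$. This note concerns the next step.

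\begin{thm}[Murphy--Rudnev--Stevens \cite{MRS}]\label{t:mrs}
Let $A\subset\F^2$ be a finite set with at most a third of its points on any isotropic line. If $\F$ has characteristic $p>0$, assume that $|A|\le p^{4/3}$. Then $\pind(A)\gg|A|^{2/3}$.
\end{thm}

The later version with Petridis and Pham \cite{MPPRS} only asks that $A$ not lie on one isotropic line. Both papers control isosceles triangles by bisector energy, which they estimate through the Blaschke--Gr\"unwald kinematic mapping and Rudnev's point-plane theorem.

A shorter route opened in 2026, when Lewko \cite{Lewko} and, independently, Miao and Xie \cite{MX} proved the Szemer\'edi--Trotter theorem in positive characteristic. Yu \cite{Yu} compares their proofs, and a two-page proof is given in \cite{TwoPage}. Applying that theorem to perpendicular bisectors, as Pach and Sharir \cite{PS} did over the reals, gives $O(|A|^{7/3}+|A|^3/p)$ non-degenerate isosceles triangles. Theorem~\ref{t:mrs} then follows by Cauchy--Schwarz, after zero distances are dealt with. Longer arguments built on Lewko's theorem give more: see Pham's exponent $4/5$ for $\F_p$ with $p\equiv3\pmod 4$, reported in \cite{Le}, and the nearly optimal unpinned bounds of Pham, Shen, Tran and Xue \cite{PSTX}.

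\subsection{Main result}
We prove the following form of Theorem~\ref{t:mrs} from first principles. Here and below $p$ is the characteristic of $\F$, with $p=\infty$ in characteristic zero.

\begin{thm}\label{t:main}
Let $A\subset\F^2$ be a finite non-empty set that is not contained in an isotropic line. Then
\[
\pind(A)\ge\min\left\{\frac{|A|^{2/3}}{10},\ \frac p4\right\}.
\]
\end{thm}

In particular $\pind(A)\ge|A|^{2/3}/10$ whenever $|A|\le p^{3/2}$, which contains Theorem~\ref{t:mrs}. Up to constants, this wider range also follows from the Szemer\'edi--Trotter route. Our contribution is the proof.

\subsection{Discussion of techniques}
Let $n=|A|$ and $k=\pind(A)$. As in Erd\H{o}s's original argument, some circle contains $\gg n/k$ points of $A$. We show that every circle contains $\ll k^2/n$ points of $A$, so that $k^3\gg n^2$.

To each centre $c$ we attach a linear map $J_c$. It differentiates a polynomial about $k^2/n$ times along the circles centred at $c$, and records the values of the derivatives on $A$. The map has a large kernel when $c\in A$, and it is injective when the distances from $c$ to $A$ are distinct and non-zero. As $c$ moves along a circle, a suitable minor of $J_c$ is therefore a non-zero polynomial in one variable, with a root of high multiplicity at each point of $A$ on the circle.

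The idea of differentiating along a moving family of curves, while keeping separate track of the degree in the moving parameter, comes from Lewko \cite{Lewko} and Miao and Xie \cite{MX}; see \cite{Le} for a point-curve analogue of their theorem. Bounding orders of vanishing by means of a linear differential equation, as in Section~\ref{s:injective}, is a classical device of transcendence theory. The passage from a large kernel to a multiple root of a determinant is also standard. Over the reals, Sheffer, Zahl and de Zeeuw \cite{SZZ} showed by incidence methods that sets with few distances have no very rich circles.

The proofs in \cite{Lewko,MX} lift lines to three-space, interpolate a surface through them, and apply a form of B\'ezout's theorem.\footnote{The full text of \cite{TwoPage} was not available to us, so we make no comparison with its individual steps. Any proof of the incidence theorem must still be followed by the reduction described above.} We need none of these steps, and we also dispense with the reduction through isosceles triangles and Cauchy--Schwarz. The saving comes from the hypothesis of few distances, which lets us write the auxiliary polynomials explicitly as products of equations of circles. Since we never count triangles, we do not recover the bounds on triangles and energy that \cite{MRS} proves along the way.

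\subsection*{Notation}
We write $X\ll Y$ or $Y\gg X$ if $X\le CY$ for an absolute constant $C$. Let $V_D\subset\F[x,y]$ be the space of polynomials of degree less than $D$ in each variable, so that $\dim V_D=D^2$.

\section{Preliminaries}

Fix $A$ as in Theorem~\ref{t:main}, and put $n:=|A|$ and $k:=\pind(A)\ge1$. There is nothing to prove if $k>n/8$ or $k\ge p/4$, so we assume throughout that
\begin{equation}\label{e:standing}
8k\le n\qquad\text{and}\qquad 4k<p.
\end{equation}
In particular $p\ne2$. We may also assume that $\F$ is algebraically closed. This preserves the hypothesis on $A$, because a line through two points of $A$ is defined over the original field.

\subsection{Lines and circles}
From now on we use the coordinates $x=x_1+\sqrt{-1}\,x_2$ and $y=x_1-\sqrt{-1}\,x_2$. In these coordinates the distance from $c=(c_1,c_2)$ to $(x,y)$ is
\[
q_c(x,y):=(x-c_1)(y-c_2),
\]
and the isotropic lines are those parallel to the axes. A \emph{circle} is a set $\{q_c=r\}$ with $r\ne0$.

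\begin{lem}\label{l:rich}
Every line contains at most $2k$ points of $A$, and some circle contains at least $n/(2k)$ points of $A$.
\end{lem}

\begin{proof}
Given a line $\ell$, choose $b\in A$ with $q_b$ non-constant on $\ell$. Any $b$ will do if $\ell$ is not isotropic, and any $b\notin\ell$ will do if it is. Then $q_b$ is at most two-to-one on $\ell$ and takes at most $k$ values on $A$, which proves the first claim.

Now fix any $b\in A$. The two lines forming $\{q_b=0\}$ contain at most $4k\le n/2$ points of $A$. The other points lie on at most $k$ circles centred at $b$.
\end{proof}

\subsection{Separating polynomials}

\begin{lem}\label{l:separate}
For each $a\in A$ there is $L_a\in V_{3k}$ that vanishes on $A\setminus\{a\}$ but not at $a$.
\end{lem}

\begin{proof}
Since $n>2k$, Lemma~\ref{l:rich} gives a set $T\subset A$ of three non-collinear points. Put
\[
L_a:=\prod_{b\in T}\ \prod_{r\in\Delta(A,b)\setminus\{d(a,b)\}}(q_b-r).
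\]
Then $L_a\in V_{3k}$ and $L_a(a)\ne0$. If $a'\in A\setminus\{a\}$, then $b\mapsto d(a',b)-d(a,b)$ is a non-constant affine function, so it is non-zero at some $b\in T$. The factor with this $b$ and $r=d(a',b)$ vanishes at $a'$.
\end{proof}

\section{Infinitesimal rotations and rich circles}

The \emph{infinitesimal rotation} about $c\in\F^2$ is the derivation
\[
\partial_c:=(x-c_1)\frac{\partial}{\partial x}-(y-c_2)\frac{\partial}{\partial y}.
\]
Writing $u=x-c_1$ and $v=y-c_2$, we have
\begin{equation}\label{e:eigen}
\partial_c(u^\alpha v^\beta)=(\alpha-\beta)\,u^\alpha v^\beta .
\end{equation}
Thus $\partial_c$ maps each $V_D$ to itself and annihilates every polynomial in $q_c=uv$. Set $m:=\lfloor 50k^2/n\rfloor$ and define the linear map
\[
J_c\colon V_{2k}\to\F^{n(m+1)},\qquad
J_cf:=\bigl((\partial_c^jf)(a)\bigr)_{a\in A,\ 0\le j\le m}.
\]

\begin{lem}\label{l:kernel}
If $c\in A$, then $\dim\ker J_c\ge k^2$.
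\end{lem}

\begin{proof}
The polynomial $g:=\prod_{r\in\Delta(A,c)}(q_c-r)$ vanishes on $A$, and $\partial_cg=0$. For every $h\in V_k$ we have $gh\in V_{2k}$ and $\partial_c^j(gh)=g\,\partial_c^jh$. Hence $gV_k\subseteq\ker J_c$.
\end{proof}

The next two propositions are proved in Sections~\ref{s:injective} and~\ref{s:circle}.

\begin{prop}\label{p:injective}
If $c\in\F^2$ and the $n$ distances $d(a,c)$, $a\in A$, are distinct and non-zero, then $J_c$ is injective.
\end{prop}

\begin{prop}\label{p:circle}
Every circle contains at most $8m$ points of $A$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Lemma~\ref{l:rich} and Proposition~\ref{p:circle} give $n/(2k)\le8m\le400k^2/n$. Hence $k^3\ge n^2/800$, and so $k\ge n^{2/3}/10$.
\end{proof}

\section{Proof of Proposition~\ref{p:injective}}\label{s:injective}

Write $\partial=\partial_c$ and suppose that $0\ne f\in\ker J_c$. Let $B$ be the set of $a\in A$ such that $(\partial^jf)(a)\ne0$ for some $j\ge0$.

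We first show that $|B|\ge n/2$. Write $f=\sum_{|e|<2k}f_e$, where $f_e$ collects the terms $u^\alpha v^\beta$ with $\alpha-\beta=e$, and fix $e$ with $f_e\ne0$. The integers of absolute value less than $2k$ are distinct in $\F$ because $4k<p$. So \eqref{e:eigen} gives
\[
f_e=\Biggl(\prod_{|e'|<2k,\ e'\ne e}\frac{\partial-e'}{e-e'}\Biggr)f,
\]
and therefore $f_e$ vanishes on $A\setminus B$. But $f_e$ equals $u^{|e|}h(uv)$ or $v^{|e|}h(uv)$, where $h$ is a non-zero polynomial in one variable of degree less than $2k$. By hypothesis $uv$ takes distinct non-zero values on $A$. Hence $|A\setminus B|<2k\le n/2$.

Now consider the polynomials $L_a\,\partial^jf\in V_{5k}$, with $L_a$ from Lemma~\ref{l:separate}, indexed by $a\in B$ and $0\le j\le m$. There are $(m+1)|B|>25k^2=\dim V_{5k}$ of them, so they satisfy a non-trivial linear relation. Let $s\le m$ be the largest $j$ that occurs in it. The relation reads
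\[
\sum_{j=0}^{s}h_j\,\partial^jf=0,\qquad h_j=\sum_{a\in B}\lambda_{a,j}L_a,
\]
with $\lambda_{b,s}\ne0$ for some $b\in B$. In particular $h_s(b)=\lambda_{b,s}L_b(b)\ne0$.

Let $N$ be least such that $(\partial^Nf)(b)\ne0$. Since $f\in\ker J_c$, we have $N>m\ge s$. Apply $\partial^{N-s}$ to the relation and expand by the Leibniz rule. One term is $h_s\,\partial^Nf$, with coefficient $1$, and every other term has a factor $\partial^if$ with $i<N$. Evaluating at $b$ gives $h_s(b)\,(\partial^Nf)(b)=0$, a contradiction. \qed

\section{Proof of Proposition~\ref{p:circle}}\label{s:circle}

After a translation the circle is $\{xy=r\}$ with $r\ne0$, and its points are $c(t):=(t,r/t)$ for $t\ne0$. The Laurent polynomials
\[
d(a,c(t))=a_1a_2+r-a_2t-ra_1t^{-1},\qquad a\in A,
\]
are distinct and non-zero. As $\F$ is infinite, their values at some $t_0\ne0$ are distinct and non-zero too. By Proposition~\ref{p:injective}, the map $J_{c(t_0)}$ is injective.

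Write $J_{c(t)}$ as a matrix in the monomial basis of $V_{2k}$; it has $4k^2$ columns. Since
\[
\partial_{c(t)}=(x-t)\frac{\partial}{\partial x}-(y-rt^{-1})\frac{\partial}{\partial y},
\]
the entries of $t^mJ_{c(t)}$ are polynomials in $t$ of degree at most $2m$. Choose $4k^2$ rows of this matrix that are independent at $t=t_0$, and call the resulting square matrix $M(t)$. Then $\det M(t)$ is a non-zero polynomial of degree at most $8mk^2$.

Suppose that $c(\tau)\in A$. By Lemma~\ref{l:kernel}, $\dim\ker M(\tau)\ge k^2$. So after a change of basis of $V_{2k}$ that does not depend on $t$, there are $k^2$ columns of $M(t)$ divisible by $t-\tau$. Hence $(t-\tau)^{k^2}$ divides $\det M(t)$. Comparing degrees, there are at most $8m$ such $\tau$. \qed

\begin{thebibliography}{99}

\bibitem{BKT} J.~Bourgain, N.~Katz and T.~Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. 14 (2004), 27--57.

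\bibitem{Erdos} P.~Erd\H{o}s, \emph{On sets of distances of $n$ points}, Amer. Math. Monthly 53 (1946), 248--250.

\bibitem{GK} L.~Guth and N.~H.~Katz, \emph{On the Erd\H{o}s distinct distances problem in the plane}, Ann. of Math. 181 (2015), 155--190.

\bibitem{Le} Le Quang-Ham, \emph{A planar algebraic Zarankiewicz theorem over prime fields}, arXiv:2609.33327 (2026).

\bibitem{Lewko} M.~Lewko, \emph{A Szemer\'edi--Trotter theorem in arbitrary fields}, arXiv:2609.27023 (2026).

\bibitem{LP} B.~Lund and G.~Petridis, \emph{Bisectors and pinned distances}, arXiv:1810.00765 (2018).

\bibitem{MX} C.~Miao and R.~Xie, \emph{The Szemer\'edi--Trotter estimate in finite field with its applications}, arXiv:2609.35190 (2026).

\bibitem{MPPRS} B.~Murphy, G.~Petridis, T.~Pham, M.~Rudnev and S.~Stevens, \emph{On the pinned distances problem in positive characteristic}, J. London Math. Soc. 105 (2022), 469--499; arXiv:2003.00510.

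\bibitem{MRS} B.~Murphy, M.~Rudnev and S.~Stevens, \emph{Bisector energy and pinned distances in positive characteristic}, arXiv:1908.04618 (2019).

\bibitem{PS} J.~Pach and M.~Sharir, \emph{Repeated angles in the plane and related problems}, J. Combin. Theory Ser. A 59 (1992), 12--22.

\bibitem{PSTX} T.~Pham, C.-Y.~Shen, D.~T.~Tran and B.~Xue, \emph{Distance conjectures via incidence theorems} (also titled \emph{Quadratic distances in even dimensions over prime fields}), arXiv:2610.01795 (2026).

\bibitem{SZZ} A.~Sheffer, J.~Zahl and F.~de Zeeuw, \emph{Few distinct distances implies no heavy lines or circles}, arXiv:1308.5620 (2013).

\bibitem{SdZ} S.~Stevens and F.~de Zeeuw, \emph{An improved point-line incidence bound over arbitrary fields}, Bull. London Math. Soc. 49 (2017), 842--858.

\bibitem{Yu} H.-H.~H.~Yu, \emph{Two proofs and a tight Szemer\'edi--Trotter theorem}, arXiv:2610.10649 (2026).

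\bibitem{TwoPage} \emph{A two-page proof of the Szemer\'edi--Trotter theorem in $\F^2$}, arXiv:2612.38644 (2026).

\end{thebibliography}

\end{document}
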